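\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\title{On the automorphism groups of homogeneous geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\inv}{^{-1}}
\newcommand{\ov}{\overline}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\MR}{MR}
\newcommand{\acleq}{\acl^{\mathrm{eq}}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
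\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

\begin{document}
\maketitle

\begin{abstract}
We prove that the group of strong automorphisms of a homogeneous geometry of
countably infinite dimension is simple modulo its quasi-centre, unless the
geometry is locally projective. As an application, Lascar's theorem on the
simplicity of $\Aut(\mathbb C/\ov{\mathbb Q})$ extends, up to parameters and
a finite cover, to exactly those strongly minimal sets which are not locally
modular.
\end{abstract}

\section{Introduction}

The automorphism group of a highly symmetric object often becomes simple once
the automorphisms which move very little are divided out. One divides by the
finitary permutations in the case of a countable set \cite{SU}, by the finite
rank perturbations of scalars in the case of a vector space of countable
dimension \cite{Ro}, and, as Tent and Ziegler showed \cite{TZ}, by the bounded
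isometries in the case of the Urysohn space. Lascar discovered that nothing has
to be divided out of $\Aut(\mathbb C/\ov{\mathbb Q})$ \cite{L92,L97}. Sets,
vector spaces and algebraically closed fields are the classical
\emph{homogeneous geometries}: they carry a notion of dimension, and the
pointwise stabiliser of a small closed set is transitive on its complement.
Since Hrushovski's constructions \cite{Hr} we know that there are many others,
and no classification is in sight.

We will show that among all these geometries it is the vector spaces which are
exceptional. The strong automorphisms of a homogeneous geometry of countably
infinite dimension form a simple group modulo the elements with open
centraliser, except when the localisation at a point is a projective space. For
strongly minimal sets more is true. Such a set fails to be locally modular if
and only if its automorphism group is simple after fixing a closed set of
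finite dimension and factoring out an equivalence relation with finite classes.

Earlier work in this direction has two parts. Lascar \cite{L92} proved that the
strong automorphism group of a countable saturated strongly minimal set is
simple modulo the \emph{bounded} automorphisms. His method was axiomatised by
means of stationary independence relations in \cite{TZ} and carried further in
\cite{EGT,BCHM}. All of these results assume stationarity or derive it from
properties of a first order theory. The bounded automorphisms then have to be
determined separately. This was done for algebraically closed fields by Lascar
and Ziegler, for fields with operators in \cite{Ko,BHM}, for groups and fields
in simple theories in \cite{Wa}, and for particular Hrushovski constructions in
\cite{GT,EGT}. These arguments use a group law or the details of a
construction. Here both parts are proved from homogeneity alone. Stationarity
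turns out to be automatic, and a dimension count shows that the bounded
automorphisms are rigid as soon as local modularity fails.

Section~\ref{S:term} contains the definitions and the main results, which rest
on two propositions proved in Sections~\ref{S:gen} and~\ref{S:bdd}. These three
sections use no model theory. Strongly minimal sets are treated in
Section~\ref{S:sm} and Hrushovski's flat geometries in Section~\ref{S:flat}.

\section{Terminology and notation}\label{S:term}

Let $(X,\cl)$ be a pregeometry, that is, a set with a finitary closure operator
satisfying exchange. We assume that its dimension $\kappa$ is infinite. A
\emph{flat} is a closed set of dimension less than $\kappa$. We put
$O=\cl(\emptyset)$ and write $A\vee B$ for $\cl(A\cup B)$, also when $A$ or $B$
is a tuple. The flats $[x]=\cl(x)$ with $x\notin O$ are the \emph{points} of the
geometry of $X$.

We write $A\ind_C B$ if $\dim(\bar a/B\vee C)=\dim(\bar a/C)$ for all finite
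tuples $\bar a$ from $A$. This relation is symmetric, it implies
$(A\vee C)\cap(B\vee C)=\cl(C)$, and for $C\subset B\subset B'$ we have
$A\ind_CB'$ if and only if $A\ind_CB$ and $A\ind_BB'$.

The pregeometry is \emph{disintegrated} if $\cl(A)=\bigcup_{a\in A}\cl(a)$ for
all non-empty $A$. Otherwise it contains a \emph{circuit}, a minimal dependent
set, with at least three elements. It is \emph{locally modular} if
\[\dim(A\vee B)+\dim(A\cap B)=\dim A+\dim B\]
for all flats $A,B$ of finite dimension which have a point in common. We call it
\emph{locally projective} if it is locally modular and not disintegrated.

Let $G$ be a group of automorphisms of $(X,\cl)$. We denote the pointwise
stabiliser of a set $A$ by $G_A$.

\begin{definition}\label{D:hom}
The pair $(X,G)$ is \emph{homogeneous} if
\begin{enumerate}
\item $G_A$ is transitive on $X\setminus A$ for every flat $A$, and
\item $G$ contains every permutation of $X$ which agrees on each flat with some
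element of $G$.
\end{enumerate}
\end{definition}

From now on $(X,G)$ is homogeneous. By induction on $n$, the group $G_A$ is
transitive on the $n$-tuples which are independent over $A$. The second
condition only says that $G$ is closed in the topology whose basic open
subgroups are the $G_A$. In the language of permutation groups, $G$ is a
geometric Jordan group.

\begin{examples}\upshape
\leavevmode
\begin{enumerate}
\item Infinite sets are disintegrated. Vector spaces and affine spaces of
infinite dimension over a division ring are locally projective.
\item A strongly minimal structure of infinite dimension is homogeneous with
respect to algebraic closure. Algebraically closed fields and the strongly
minimal sets of \cite{Hr} are not locally modular.
\item The countable saturated differentially closed field of characteristic $0$
is homogeneous with respect to differential algebraic closure, and the
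uncollapsed structure of \cite{Hr} is homogeneous with respect to $d$-closure,
see \cite{EGT}. Outside first order model theory there are the countable
infinite dimensional members of quasiminimal classes \cite{BHHKK}, such as
Zilber's pseudo-exponential field of dimension $\aleph_0$.
\end{enumerate}
\end{examples}

\begin{definition}
An element $g\in G$ is \emph{bounded} if there is a flat $N$ with
$gx\in N\vee x$ for all $x\in X$.

Suppose that $\kappa=\aleph_0$. For a flat $A$ let $H_A$ be the group generated
by all $G_Z$, where $Z\supset A$ is closed of infinite dimension. The elements
of $H=H_O$ are the \emph{strong} automorphisms.
\end{definition}

Both notions are modelled on those of Lascar. In the first we may assume that
$gN=N$. This is automatic if $\kappa=\aleph_0$, and otherwise we replace $N$ by
the closure of $\bigcup_{n\in\mathbb Z}g^nN$. We then say that $g$ is bounded
\emph{over} $N$. In this case $g$ maps $N\vee\bar x$ onto itself for every
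finite tuple $\bar x$. It follows that the bounded automorphisms form a normal
subgroup $B$ of $G$. The group $H$ is normal as well. More generally
$gH_Ag\inv=H_{gA}$, and $H_{A'}\subset H_A\subset G_A$ for $A\subset A'$.

We write $\bar g$, $\ov G$, $\ov{G_A}$, $\ov H$, $\ov B$ for the permutations
and groups induced on the set of points. The kernel of $G\to\ov G$ is contained
in $B$. The \emph{quasi-centre} $Q$ consists of the elements of $\ov G$ which
commute with $\ov{G_A}$ for some flat $A$.

\begin{lemma}\label{L:basic}
\leavevmode
\begin{enumerate}
\item\label{b:QB} If $\bar g$ commutes with $\ov{G_A}$, then $gx\in A\vee x$ for
all $x$. So $Q\subset\ov B$.
\item\label{b:rigid} Suppose that $X$ is not disintegrated. If $\bar g$ fixes
all points outside some flat, then $\bar g=1$. Hence a non-trivial element which
commutes with $\ov{G_A}$ fixes no point outside $A$.
\item\label{b:mod} Suppose that $X$ is locally modular, that $Z$ is closed and
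that $a,b$ is a basis of $X$ over $Z$. Then any $u\in G_Z$ which exchanges $a$
and $b$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{b:QB}. We may assume $x\notin O$. The point $[gx]$ is fixed by
$G_{A\vee x}$, and this group fixes no point outside $A\vee x$.

\ref{b:rigid}. Let $a\notin O$. Choose a flat $A$ containing $a$ and $ga$ outside
which all points are fixed. By homogeneity there is a circuit
$c_0,\dots,c_n$ with $n\ge2$ such that $c_0=a$ and $c_1,\dots,c_{n-1}$ are
independent over $A$. As $c_1\in\cl(c_0,c_2,\dots,c_n)$, we also have
$c_n\notin A$. So $g$ preserves $C=\cl(c_1,\dots,c_n)=\cl(c_0,\dots,c_{n-1})$,
and $ga\in C\cap A=[a]$. The second statement follows since $G_A$ is transitive
on $X\setminus A$.

\ref{b:mod}. Fix $o\in Z\setminus O$ and put $N=\cl(o,a,b)$. Given $x$, let
$F=N\vee x$ and choose a flat $Z_0\subset Z$ of finite dimension with $o\in Z_0$
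and $F\subset Z_0\vee a\vee b$. By local modularity $\dim(F\cap Z_0)=\dim F-2$.
Hence $F=(F\cap Z_0)\vee a\vee b$, and this flat is preserved by $u$.
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{T:main}
Let $(X,G)$ be homogeneous of dimension $\aleph_0$ and not locally modular. If
$g\in\ov G\setminus Q$, then every element of $\ov H$ is a product of eight
$\ov H$-conjugates of $g$ and $g\inv$. In particular every normal subgroup of
$\ov G$ contains $\ov H$ or is contained in $Q$, and $\ov H/(\ov H\cap Q)$ is a
simple group.
\end{theorem}

\begin{corollary}\label{C:iff}
Let $(X,G)$ be homogeneous of dimension $\aleph_0$. Then $\ov H/(\ov H\cap Q)$ is
simple if and only if $X$ is not locally projective.
\end{corollary}

For flat geometries the quasi-centre is trivial (Corollary~\ref{C:flat}). For
strongly minimal sets it is discrete, and we obtain the following in
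Section~\ref{S:sm}. The dimension may be uncountable here.

\begin{theorem}\label{T:sm}
Let $D$ be a strongly minimal structure of infinite dimension in a countable
language. The following are equivalent.
\begin{enumerate}
\item $D$ is not locally modular.
\item For every algebraically closed $A\subset D$ of sufficiently large finite
dimension there is an $A$-definable equivalence relation $\approx$ with finite
classes such that $\Aut(D/A)$ induces a simple group on $D/{\approx}$.
\end{enumerate}
Suppose that these conditions hold and let $G=\Aut(D/\acleq(\emptyset))$. Then
$Q$ is the largest proper normal subgroup of $\ov G$, and no non-trivial element
of $Q$ fixes four independent points. If $D$ interprets no infinite group, then
$\ov G$ is simple.
\end{theorem}

Neither the set $A$ nor the relation $\approx$ can be omitted.

\begin{examples}\upshape
Let $K$ be an algebraically closed field of infinite transcendence degree.
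\begin{enumerate}
\item Let $D$ be the projective line over $K$ with all $\emptyset$-definable
relations which are invariant under $\mathrm{PGL}_2(K)$. Naming three points
recovers the field, so $D$ is not locally modular. Here $Q$ contains
$\mathrm{PGL}_2(K)$.
\item Let $D$ be obtained from $K$ by replacing each element by a pair of twins.
The automorphisms which only exchange twins form a non-trivial proper normal
subgroup of $\Aut(D/A)$ for every flat $A$.
\end{enumerate}
\end{examples}

We do not know whether $Q$ is always discrete in the situation of
Theorem~\ref{T:main}, nor whether that theorem has an analogue for all
homogeneous geometries of uncountable dimension.

Theorem~\ref{T:main} combines two propositions, which are proved in the next two
sections. The first makes no assumption on the type of the geometry and the
second none on its dimension.

\begin{proposition}\label{P:gen}
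Let $(X,G)$ be homogeneous of dimension $\aleph_0$. Then $H$ contains unbounded
elements. If $g\in G$ is unbounded, then every element of $H$ is a product of
four $H$-conjugates of $g$ and four $H$-conjugates of $g\inv$.
\end{proposition}

\begin{proposition}\label{P:bdd}
If $(X,G)$ is homogeneous and not locally modular, then $\ov B=Q$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:main} and Corollary \ref{C:iff}]
By Proposition~\ref{P:bdd} an element of $\ov G\setminus Q$ is induced by an
unbounded automorphism. So the theorem follows from Proposition~\ref{P:gen}.

That proposition also shows that $\ov H/(\ov H\cap\ov B)$ is always simple. For
the corollary it therefore remains to compare $Q$ and $\ov B$ when $X$ is locally
modular. If $X$ is disintegrated and $g$ is bounded over $N$, then $\bar g$ fixes
all points outside $N$ and commutes with $\ov{G_N}$. So $Q=\ov B$. If $X$ is
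locally projective, Lemma~\ref{L:swap} below provides some $u\in H$ as in
Lemma~\ref{L:basic}(\ref{b:mod}). Then $\bar u$ is a non-trivial element of
$\ov B$ with fixed points outside every flat, so $\bar u\notin Q$ by
Lemma~\ref{L:basic}(\ref{b:rigid}). Thus $\ov H\cap\ov B$ lies strictly between
$\ov H\cap Q$ and $\ov H$.
\end{proof}

\section{Proof of Proposition \ref{P:gen}}\label{S:gen}

In this section $\kappa=\aleph_0$, so flats have finite dimension. We first show
that the groups $H_A$ satisfy the axioms of existence and stationarity from
\cite{TZ}. Note that Definition~\ref{D:hom} does not even mention the stabilisers
by which $H_A$ is generated.

\begin{lemma}\label{L:enlarge}
Let $V,W,Y$ be flats containing the flat $A$, with $\dim(V/A)\ge\dim(W/A)$. Let
$g\in G_V$ and suppose that $Y\ind_AW\vee gW$. Then some element of $G_Y$ agrees
with $g$ on $W$.
\end{lemma}

\begin{proof}
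Put $n=\dim(W/A)$ and $m=\dim(Y/A)$. Choose a flat $U\supset A$ with
$U\ind_AV\vee W$ and $\dim(U/A)=m+3n$. By homogeneity there is $k\in G_U$ with
$W\subset kV$. Then $kg\inv k\inv\in G_W$, so $g$ agrees on $W$ with
$gkg\inv k\inv=h_2h_1$, where
\[h_1=k\inv\in G_U,\qquad h_2=gkg\inv\in G_{gU}.\]
The flat $F=W\vee h_1W\vee gW$ has dimension at most $3n$ over $A$. Hence there
are flats $Y_1\subset U$ and $Y_2\subset gU$ containing $A$, of dimension $m$
over $A$, with $Y_i\ind_AF$. Choose $l\in G_F$ with $lY_2=Y_1$. Then
$lh_2l\inv h_1$ lies in $G_{Y_1}$ and agrees with $g$ on $W$. Finally conjugate
it by an element of $G_{W\vee gW}$ which maps $Y_1$ to $Y$.
\end{proof}

\begin{lemma}\label{L:swap}
Let $Z$ be closed and let the finite tuple $\bar a$ be a basis of $X$ over $Z$.
Then every permutation of $\bar a$ is induced by an element of $G_Z$.
\end{lemma}

\begin{proof}
Write $Z$ as the union of a chain of flats $Z_j$ with
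$\dim(Z_{j+1}/Z_j)\ge|\bar a|$, and put $W_j=Z_j\vee\bar a$. We construct
elements $g_j\in G_{Z_{j+1}}$ inducing the given permutation such that $g_{j+1}$
agrees with $g_j$ on $W_j$. Homogeneity gives $g_0$. Since $g_jW_j=W_j$, we
obtain $g_{j+1}$ from Lemma~\ref{L:enlarge} with $A=Z_j$, $V=Z_{j+1}$, $W=W_j$
and $Y=Z_{j+2}$. The union of the maps $g_j|W_j$ is a permutation of $X$. It
belongs to $G$ because every flat lies in some $W_j$.
\end{proof}

This already yields an unbounded element of $H$. Take a basis
$(a_n,b_n,z_n)_{n<\omega}$ of $X$, and let $u_n\in G$ exchange $a_n$ and $b_n$
and fix the closure of the other basis elements pointwise. The products
$u_0\cdots u_n$ converge to an element of $G$ which fixes the closure of the
$z_n$ pointwise and maps each $a_n$ to $b_n$.

\begin{proposition}\label{P:stat}
Let $A$ be a flat.
\begin{enumerate}
\item \textup{(Existence)} $H_A$ is transitive on the $n$-tuples which are
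independent over $A$. In particular, for all flats $W$ and $F$ there is
$k\in H_A$ with $kW\ind_AF$.
\item \textup{(Stationarity)} Let $W$ and $Y$ be flats containing $A$ and let
$h\in H_A$. If $W\ind_AY$ and $hW\ind_AY$, then $h\in H_YH_W$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Two tuples which are jointly independent over $A$ are exchanged by an element
of $H_A$, by Lemma~\ref{L:swap}. In general we pass through a third tuple.

2. Call $h\in H_A$ \emph{good} if $h\in H_YH_W$ for all flats $W,Y\supset A$ with
$Y\ind_AW\vee hW$. For given $W$ it is enough to check this for one such $Y$ in
each dimension. Indeed, any other one is of the form $kY$ with
$k\in H_{W\vee hW}$. If $h\in H_YH_W$, then $khk\inv\in H_{kY}H_W$, and
$khk\inv=h\,(h\inv kh)\,k\inv\in hH_W$.

If $h\in G_Z$ with $Z\supset A$ closed of infinite dimension, we can choose $Y$
inside $Z$, and then $h\in H_Y$. So the generators of $H_A$ are good. Let $h_1$
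and $h_2$ be good and $h=h_2h_1$. We may assume that
$Y\ind_AW\vee h_1W\vee hW$. Then
\[h\in H_YH_{h_1W}h_1=H_Yh_1H_W\subset H_YH_W.\]
Hence all elements of $H_A$ are good.

Now let $h,W,Y$ be as in the statement. Choose $k\in H_Y$ with $kW\ind_YhW$. As
$kW\ind_AY$, we have $kW\ind_AY\vee hW$. Together with $hW\ind_AY$ this gives
$Y\ind_AkW\vee hW$. Since $hk\inv$ is good and maps $kW$ to $hW$, we conclude
that $h\in H_YH_{kW}k=H_YkH_W=H_YH_W$.
\end{proof}

The next four statements adapt Section~3 of \cite{TZ}, with cosets of the groups
$H_Y$ in the place of partial automorphisms.

A \emph{modification of $g$ over} the flat $Y$ is a conjugate $aga\inv$ with
$a\in H_{Y\vee gY}$. It lies in $gH_Y=H_{gY}\,g$. A modification over $Y$ of a
modification over $Y$ is again one, and so is a modification over a larger flat.
Modifying $g$ over $Y$ amounts to modifying $g\inv$ over $gY$.

Let $g$ be unbounded and let $F$ be a flat. There is some $x$ with
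$gx\notin F\vee gF\vee x$, and then $x,gx$ are independent over $F$. By
induction we obtain:
\begin{equation}\label{E:move}
\text{for all $n$ there is an $n$-tuple $\bar x$ with $(\bar x,g\bar x)$
independent over $F$.}
\end{equation}

\begin{lemma}\label{L:away}
Let $g$ be unbounded and let $Y\subset W$ and $C$ be flats with $Y\ind_{gY}C$.
Then $g$ has a modification $g'$ over $Y$ with $g'W\ind_{gY}C$.
\end{lemma}

\begin{proof}
Put $F=Y\vee gY$. We may enlarge $W$ so that it contains $F$. Let $\bar w$ be a
basis of $W$ over $F$. By \eqref{E:move} there is a tuple $\bar x$ of the same
length with $(\bar x,g\bar x)$ independent over $F\vee gF$. Conjugating $g$ by an
element of $H_F$ which maps $\bar x$ to $\bar w$, we may assume that
$gW\ind_FW$. Choose $b\in H_W$ with $bgW\ind_WC$ and put $g'=bgb\inv$. Then
$g'W=bgW$ and $g'W\ind_FW$, so $g'W\ind_FC$. Since $F\ind_{gY}C$, the lemma
follows.
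\end{proof}

\begin{lemma}\label{L:hit}
Let $g$ be unbounded, let $Y\subset W$ be flats and let $\alpha\in gH_Y$. Suppose
that $W\ind_YgY$ and $\alpha W\ind_{gY}W$. Then $g$ has a modification over $Y$
which lies in $\alpha H_W$.
\end{lemma}

\begin{proof}
A basis $\bar w$ of $W$ over $Y$ is independent over $F=Y\vee gY$. By
\eqref{E:move} and Existence we may assume, after a modification, that
$(\bar w,g\bar w)$ is independent over $F$. Then both $gW$ and $\alpha W$ are
independent from $Z=W\vee gY$ over $gY$. Stationarity, applied to
$\alpha g\inv\in H_{gY}$, gives $u\in H_Z$ with $\alpha g\inv\in uH_{gW}$. Thus
$\alpha\in ugH_W=ugu\inv H_W$, and $ugu\inv$ is as required.
\end{proof}

A \emph{chain} is a quadruple $(g_1,\dots,g_4)$ of unbounded automorphisms. Its
\emph{product} is $\phi=g_4g_3g_2g_1$. For a flat $Y$ we put $Y_0=Y$ and
$Y_i=g_iY_{i-1}$. The chain is \emph{free over} $Y$ if
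\[Y_0\ind_{Y_1}Y_2\quad\text{and}\quad Y_4\ind_{Y_3}Y_2.\]
To modify the chain over $Y$ means to modify each $g_i$ over $Y_{i-1}$. This
changes neither the flats $Y_i$ nor the coset $\phi H_Y$.

\begin{lemma}\label{L:free}
For every flat $V$, every chain has a modification over $V$ which is free over
some flat $Y\supset V$.
\end{lemma}

\begin{proof}
Choose a flat $Y_2$ so large that $Y_1=g_2\inv Y_2$ contains $V_0\vee V_1$ and
$Y_3=g_3Y_2$ contains $V_3\vee V_4$. By Existence there are $a\in H_{Y_1}$ and
$b\in H_{Y_3}$ such that $Y_0=ag_1\inv Y_1$ and $Y_4=bg_4Y_3$ satisfy the two
independence conditions. Replace $g_1$ by $ag_1a\inv$ and $g_4$ by $bg_4b\inv$.
\end{proof}

\begin{proposition}\label{P:extend}
Suppose that a chain with product $\phi$ is free over $Y$. Let $\psi\in\phi H_Y$
and let $W\supset Y$ be a flat. Then the chain has a modification over $Y$ whose
product lies in $\psi H_W$.
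\end{proposition}

\begin{proof}
We apply Lemma~\ref{L:away} to $g_1$ and to $g_4\inv$. This allows us to assume
that $W_1=g_1W$ and $W_3=g_4\inv\psi W$ satisfy
\[W_1\ind_{Y_1}Y_2\quad\text{and}\quad W_3\ind_{Y_3}Y_2.\]
The element $\chi=g_4\inv\psi g_1\inv$ lies in $g_3g_2H_{Y_1}$ and maps $W_1$ to
$W_3$. By Existence there is $\alpha\in H_{Y_2}g_2=g_2H_{Y_1}$ with
$\alpha W_1\ind_{Y_2}W_1\vee W_3$. Then $\beta=\alpha\chi\inv$ lies in
$g_3\inv H_{Y_3}$, and $\beta W_3=\alpha W_1$. By Lemma~\ref{L:hit} we can modify
$g_2$ and $g_3$ so that $g_2\in\alpha H_{W_1}$ and $g_3\inv\in\beta H_{W_3}$. Now
$g_3g_2\in H_{W_3}\chi H_{W_1}=\chi H_{W_1}$, and so
$g_4g_3g_2g_1\in\psi H_W$.
\end{proof}

Since $G$ need not be separable, we finish by a back-and-forth construction
rather than by Baire category. Category arguments are also avoided in
\cite{L97,BCHM}.

\begin{proof}[Proof of Proposition \ref{P:gen}]
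Let $g$ be unbounded and $f\in H$. Write $X$ as the union of a chain of flats
$X_n$. At each stage of the construction we have two chains, with products
$\phi$ and $\phi'$, and a flat $Y$, such that
\begin{itemize}
\item $\phi\in f\phi'H_Y$, and one of the chains is free over $Y$;
\item in each chain the $i$-th entry is given in the form $c_igc_i\inv$, together
with a flat $Z_i\subset Y_{i-1}$ such that $c_i\in H_{Z_i}$.
\end{itemize}
Here $c_i$, $Z_i$ and $Y_{i-1}$ depend on the chain. We begin with $Y=O$ and with
all $c_i=1$ and $Z_i=O$. This is possible since $f\in H$ and $H$ is normal.

At stage $n$ suppose that the first chain is free over $Y$. In the other case we
exchange the two chains and replace $f$ by $f\inv$. Steps 1 and 2 concern the
second chain.

\medskip\noindent
Step 1. For each $i$ put $F=Y_{i-1}\vee Y_i$ and choose a flat
$Z_i'\supsetneq Z_i$ with $Z_i'\ind_{Z_i}F\vee c_i\inv F$. By Stationarity
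$c_i\inv\in H_{Z_i'}H_F$, so $ac_i\in H_{Z_i'}$ for some $a\in H_F$. Replace
$c_i$ by $ac_i$ and $Z_i$ by $Z_i'$. This modifies the chain over $Y$.

\medskip\noindent
Step 2. Choose a flat $V\supset Y$ so large that $V_{i-1}$ contains $Z_i$, $X_n$
and $c_iX_n$ for each $i$. By Lemma~\ref{L:free}, modify the chain over $V$ so
that it becomes free over some $Y'\supset V$.

\medskip\noindent
Step 3. We still have $f\phi'\in\phi H_Y$. By Proposition~\ref{P:extend}, modify
the first chain over $Y$ so that $\phi\in f\phi'H_{Y'}$. Then replace $Y$ by
$Y'$. At the next stage the second chain serves as the free one.

\medskip
Once $V$ has been chosen in Step 2, the conjugator $c_i$ is only ever multiplied
on the left by elements of $H_{V_{i-1}}$. So it stays in $H_{Z_i}$, and the
restrictions of $c_i$ and $c_i\inv$ to $X_n$ do not change any more. As the two
chains alternate, all eight conjugators converge to elements of $G$. Each limit
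fixes pointwise the union of the corresponding flats $Z_i$, which is closed of
infinite dimension. Hence the limits lie in $H$. The flats $Y$ exhaust $X$, so in
the limit $\phi=f\phi'$.
\end{proof}

\section{Proof of Proposition \ref{P:bdd}}\label{S:bdd}

Now $\kappa$ is arbitrary and $X$ is not locally modular. If $y,w$ are
independent and $w\in E\vee y$, one may think of $E$ as a plane curve through
$(y,w)$. We need two conjugate curves whose intersection determines this pair.
The following lemma is a combinatorial form of the well-known fact that linear
strongly minimal sets are locally modular.

\begin{lemma}\label{L:curves}
For every flat $N$ there are independent elements $y,w$, a flat $E$ of finite
dimension $d$ and some $h\in G_{N\vee y\vee w}$ such that
\begin{enumerate}
\item $y\notin E$ and $w\in E\vee y$, so that $\dim(E/y,w)=d-1$;
\item the flat $F=E\vee hE$ has dimension $2d$, contains $y$, and $F\ind_ON$.
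\end{enumerate}
\end{lemma}

\begin{proof}
The localisation of $X$ at some $a\notin O$ is not modular. By the usual
criterion for modularity \cite[Lemma 8.1.13]{Ma} there are a flat $E_0\ni a$ of
finite dimension $d$ and elements $y$ and $w\in E_0\vee y$ such that
\begin{equation}\label{E:nonmod}
w\notin\cl(a,e,y)\quad\text{for all }e\in E_0.
\end{equation}
In particular $y,w\notin E_0$, and $a,y,w$ are independent. By homogeneity we may
assume that $E_0\vee y\ind_ON$. Put $L=\cl(y,w)$ and choose images $E_1,E_2$ of
$E_0$ under $G_{N\vee L}$ such that $E_0,E_1,E_2$ are independent over $N\vee L$.
The flat $L\vee E_0\vee E_1\vee E_2$ has dimension $2+3(d-1)$ over $N$, and its
dimension cannot be larger than that. So it is independent from $N$, and
$E_0,E_1,E_2$ are independent over $L$. Thus $\dim(L\vee E_i\vee E_j)=2d$ for
$i\ne j$, and we are done if $y\in E_i\vee E_j$ for some $i\ne j$.

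Suppose that this never happens. Since $a\in E_0\setminus L$, both $a$ and $y$
lie outside $E_1\vee E_2$. Let $k\in G_{E_1\vee E_2}$ map $y$ to $a$, and put
$e=kw$. Then $e\notin\cl(a)$ and
\[e\in(E_1\vee a)\cap(E_2\vee a)\subset L\vee a,\]
because $E_1\ind_{L\vee a}E_2$. So $e$ lies in $E_0\vee E_1$ and in $E_0\vee y$.
As $y\notin E_0\vee E_1$, exchange gives $e\in E_0$. We have
$e\notin\cl(a,y)$, since otherwise $y\in\cl(a,e)\subset E_0$. But
$e\in\cl(a,y,w)$, and so $w\in\cl(a,e,y)$. This contradicts \eqref{E:nonmod}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:bdd}]
We know that $Q\subset\ov B$. Let $g$ be bounded over $N$, take $y,w,E,h,F$ from
Lemma~\ref{L:curves} and put $P=N\vee E$. We show that $\bar g$ commutes with
$\ov{G_P}$. Note that $gP=P$, and that $y\notin P$ since $F\ind_ON$.

Let $k\in G_P$ and $v=g\inv k\inv gk$. Then $v$ fixes $P$ pointwise and is
bounded over $N$. So $y'=vy$ lies in $N\vee y$ and $w'=vw$ lies in $N\vee w$. In
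particular $h$ fixes $y'$ and $w'$. Applying first $v$ and then $h$ to the
equation $\dim(E/y,w)=d-1$ gives
\[\dim(E/y',w')=\dim(hE/y',w')=d-1.\]
It follows that
\begin{equation}\label{E:count}
\dim(F\vee y'\vee w')\le2+2(d-1)=\dim F.
\end{equation}
Therefore $y'\in F\cap(N\vee y)=[y]$. In other words, $[gky]=[kgy]$ for all
$k\in G_P$.

Every $x\notin P$ has the form $ly$ with $l\in G_P$. Hence, for $k\in G_P$,
\[[gkx]=[gkly]=[klgy]=[kgly]=[kgx].\]
For $x\in P$ we have $gkx=gx=kgx$.
\end{proof}

\section{Application to strongly minimal sets}\label{S:sm}

Let $D$ be a strongly minimal structure of infinite dimension $\kappa$ in a
countable language. Then $D$ is saturated, and it is homogeneous with respect to
$\acl$ and $G=\Aut(D/\acleq(\emptyset))$. We use forking and canonical bases as
in \cite{Pi}, and the following three results.

\begin{fact}[Lascar]\label{F:lascar}
The conjugates of any unbounded element of $G$ generate $G$.
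\end{fact}

This is \cite[Th\'eor\`eme 2]{L92} for $\kappa=\aleph_0$. For uncountable
$\kappa$ see \cite{L97} and \cite[Theorem A]{BCHM}. Unbounded elements exist over
any flat: one exchanges the elements of a basis in pairs.

\begin{fact}[Cherlin, Zilber, see \cite{Ev}]\label{F:zilber}
If every flat of finite dimension has only finitely many points, then $D$ is
locally modular.
\end{fact}

\begin{fact}[Hrushovski, see {\cite[Chapter 5]{Pi}} and {\cite[Theorem 3.27]{Po}}]
\label{F:config}
Let $a,b,c\in D^{\mathrm{eq}}$ be pairwise independent of Morley rank $r\ge1$,
each algebraic over the other two. Let $x,y,z\in D\setminus\acl(a,b,c)$. Suppose
that $x,y$ are interalgebraic over $a$, that $y,z$ are so over $b$, and that
$x,z$ are so over $c$. Suppose also that $a$, $b$, $c$ are interalgebraic with
the canonical bases of $\stp(xy/a)$, $\stp(yz/b)$, $\stp(xz/c)$ respectively.
Then $D$ interprets a group of Morley rank $r$ acting faithfully and transitively
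on a strongly minimal set, and $r\le3$.
\end{fact}

Until the proof of Theorem~\ref{T:sm} we assume that $D$ is not locally modular.
We first show that a bounded automorphism acts on the points like a definable
correspondence.

\begin{lemma}\label{L:support}
For every $g\in B$ there is a stationary type $p$ of pairs, of Morley rank $1$
and with both coordinates non-algebraic, over its canonical base
$c=c(g)\in D^{\mathrm{eq}}$, such that
\begin{enumerate}
\item $[gx]=[x^*]$ for every realisation $(x,x^*)$ of $p$ in $D$;
\item for $t\in D^{\mathrm{eq}}$, the permutation $\bar g$ commutes with the
action of $\Aut(D/\acleq(t))$ if and only if $c\in\acleq(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the proof of Proposition~\ref{P:bdd} there is a flat $P$ such that $g$ is
bounded over $P$ and $\bar g$ commutes with $\ov{G_P}$. Pick $y\notin P$. Let $c$
be the canonical base of $\stp(y,gy/P)$ and put $p=\tp(y,gy/c)$.

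Let $(x,x^*)$ realise $p$, with $x\notin P$. By stationarity of $p$ this pair is
the image of $(y,gy)$ under an element of $G_P$, and so $[gx]=[x^*]$. Now let
$k\in\Aut(D/\acleq(c))$ and $x\notin P\vee kP$. The same applies to
$(k\inv x,k\inv x^*)$, which gives $[kgk\inv x]=[x^*]=[gx]$. By
Lemma~\ref{L:basic}(\ref{b:rigid}), $\bar k$ commutes with $\bar g$. This proves
one direction of 2. It also proves 1, as $\Aut(D/\acleq(c))$ is transitive on the
realisations of $p$.

Conversely, suppose that $\bar g$ commutes with the action of
$\Aut(D/\acleq(t))$. Let $(x,x^*)$ realise $p$ with $x\notin\acl(c,t)$. The point
$[x^*]=[gx]$ is fixed by $\Aut(D/\acleq(t,x))$, so $x^*\in\acl(t,x)$. Thus
$\stp(x,x^*/c,t)$ is a non-forking extension of $p$ which does not fork over $t$.
Hence $c\in\acleq(t)$.
\end{proof}

\begin{proposition}\label{P:rank}
For all $g\in B$ we have $\MR(c(g))\le3$. If $D$ interprets no infinite group,
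then $Q=1$.
\end{proposition}

\begin{proof}
By Fact~\ref{F:zilber} there is a finite $m$ such that flats of dimension $m$
have infinitely many points. We claim that $\MR(c(g))\le m$. Let $p$ and $c$ be
as in Lemma~\ref{L:support}, and let $E$ be a flat of dimension $m$ independent
from $c$. Every $x\in E\setminus O$ belongs to a realisation $(x,x^*)$ of $p$,
and $x^*\in[gx]\subset gE$. So $p$ has infinitely many realisations in
$E\vee gE$. If an automorphism fixes $E\vee gE$ pointwise, then $p$ and its image
have infinitely many common realisations. They therefore have a common
non-algebraic global extension, which is non-forking for both, and the
automorphism fixes $c$. Hence $c$ is algebraic over $E\vee gE$, and
$\MR(c)=\MR(c/E)\le m$.

Choose $g\in B$ for which $r=\MR(c(g))$ is maximal. If $r=0$, then every bounded
automorphism fixes all points, by Lemma~\ref{L:support}(1), and $Q=1$. Suppose
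that $r\ge1$. Put $a=c(g)$ and let $h$ be a conjugate of $g$ such that $b=c(h)$
is independent from $a$. Put $c=c(hg)$. By Lemma~\ref{L:support}(2) each of
$a,b,c$ is algebraic over the other two. So any two of them together have rank
$2r$. Since $\MR(c)\le r$, they are pairwise independent of rank $r$. Take
$x\notin\acl(a,b)$, $y=gx$ and $z=hy$. By Lemma~\ref{L:support}(1), each of the
pairs $(x,y)$, $(y,z)$, $(x,z)$ is coordinatewise interalgebraic over
$\emptyset$ with a realisation of the type attached to $g$, $h$, $hg$
respectively. So Fact~\ref{F:config} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sm}]
Suppose that $D$ is not locally modular. By Fact~\ref{F:lascar} and
Proposition~\ref{P:bdd}, $Q=\ov B$ is the largest proper normal subgroup of
$\ov G$. It is trivial if $D$ interprets no infinite group. Suppose that $g\in B$
fixes four independent points. By Proposition~\ref{P:rank} one of them lies
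outside $\acleq(c(g))$. By Lemma~\ref{L:support}(2), $g$ then fixes all points
outside this set, and so $\bar g=1$ by Lemma~\ref{L:basic}(\ref{b:rigid}). This
proves the last part of the theorem.

To prove 2, take $y,w,E,h,F$ and $d$ from Lemma~\ref{L:curves} with $N=O$. Let
$A$ be a flat of finite dimension at least $\max(4,d,m)$, with $m$ as in the last
proof. By homogeneity we may assume that $E\subset A$ and $y\notin A$. As $A$ is
infinite and algebraically closed, it is an elementary substructure, so
$\Aut(D/A)=\Aut(D/\acleq(A))$. Let $K$ be the group of bounded elements of
$\Aut(D/A)$. By Fact~\ref{F:lascar}, applied after naming a basis of $A$, the
quotient $\Aut(D/A)/K$ is simple. By the previous paragraph $K$ fixes every
point.

We claim that the orbit $Ky$ is finite. For $u\in K$ the pair $(uy,uw)$ realises
$\tp(y,w/E)$. It lies in $\acl(y,w)$, so it is fixed by $h$, and therefore it
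also realises $\tp(y,w/hE)$. By the count \eqref{E:count}, every common
realisation of these two types in any elementary extension is algebraic over $F$.
By compactness there are only finitely many.

Since $Ky$ is a finite subset of $\acl(y)$ which is invariant under
$\Aut(D/A,y)$, it is defined by a formula $\theta(y,x)$ with parameters in $A$.
By transitivity of $\Aut(D/A)$ we have $\theta(z,D)=Kz$ for all $z\notin A$. Let
$D_0$ be the set of all $z$ for which $\theta(z,D)$ has $|Ky|$ elements, contains
$z$, and equals $\theta(z',D)$ for each of its elements $z'$. Then $D_0$ is
$A$-definable and contains $D\setminus A$. Define $\approx$ by $\theta$ on $D_0$
and by equality elsewhere. The group $K$ fixes all classes, and an automorphism
which fixes all classes is bounded. So the group induced on $D/{\approx}$ is the
simple group $\Aut(D/A)/K$.

Conversely, let $D$ be locally modular and let $A$ and $\approx$ be arbitrary.
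Extend a basis of $A$ to a basis of $D$. Let $u$ be an automorphism which
exchanges two of the new basis elements and fixes the algebraic closure of all
the others pointwise. By Lemma~\ref{L:basic}(\ref{b:mod}) it is bounded, and it
acts non-trivially on $D/{\approx}$. The kernel of the action on $D/{\approx}$
consists of bounded automorphisms. So the bounded automorphisms induce a
non-trivial proper normal subgroup.
\end{proof}

\begin{corollary}\label{C:asm}
Let $M$ be a saturated structure in a countable language which is algebraic over
a $\emptyset$-definable strongly minimal set $D$. If $D$ is not locally modular,
then for some finite set $A_0$ the group $\Aut(M/\acleq(A_0))$ has a profinite
normal subgroup with simple quotient.
\end{corollary}

\begin{proof}
Take $A$ and $\approx$ as in the last proof for the structure induced on $D$, and
let $A_0$ be a basis of $A$. Types of tuples from $D$ over $A$ are stationary, so
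every element of $\Aut(D/A)$ is elementary over $\acleq(A_0)$, computed in $M$.
It extends to $M$ since $M\subset\acl(D)$. Hence $\Aut(M/\acleq(A_0))$ induces a
simple group on $D/{\approx}$. The kernel is closed and has finite orbits,
because $M$ is algebraic over $D/{\approx}$.
\end{proof}

After naming parameters, this applies to every saturated infinite simple group of
finite Morley rank in a countable language. Such a group is almost strongly
minimal by a theorem of Zilber, and it is not one-based since one-based groups
are abelian-by-finite, see \cite{Po,Pi}.

\section{Application to flat geometries}\label{S:flat}

Following Hrushovski \cite{Hr}, a pregeometry is called \emph{flat} if
\[\dim\bigcup_{i\in I}E_i\;\le\sum_{\emptyset\ne s\subset I}(-1)^{|s|+1}
\dim\bigcap_{i\in s}E_i\]
for every finite family $(E_i)_{i\in I}$ of closed sets of finite dimension. The
geometries constructed in \cite{Hr} are flat and not locally modular, both before
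and after the collapse. On the level of the geometry, the next result gives the
simplicity proved in \cite{EGT} for the uncollapsed structure, and it does not
refer to any construction.

\begin{corollary}\label{C:flat}
Let $(X,G)$ be homogeneous of dimension $\aleph_0$, flat and not locally modular.
Then $\ov H$ is simple and is contained in every non-trivial normal subgroup of
$\ov G$. For any $g\ne1$ in $\ov G$, every element of $\ov H$ is a product of
eight conjugates of $g$ and $g\inv$.
\end{corollary}

\begin{proof}
By Theorem~\ref{T:main} it suffices to show that $Q=1$. Suppose that
$\bar g\ne1$ commutes with $\ov{G_N}$. By Lemma~\ref{L:basic}, $g$ is bounded
over $N$ and moves every point outside $N$. Choose a circuit $c_0,\dots,c_n$ with
$n\ge2$ whose closure $C$ is independent from $N$. Consider the family consisting
of $C$, $gC$ and the $g$-invariant flats $F_i=N\vee c_i$. Its union has dimension
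$\dim N+n$. For $i\ne j$ we have
\[F_i\cap F_j=N,\qquad C\cap F_i=[c_i],\qquad gC\cap F_i=[gc_i],\]
while $C\cap N$, $gC\cap N$ and $C\cap gC\cap F_i$ are all equal to $O$. In the
alternating sum the terms involving only the $F_i$ add up to $\dim N+n+1$. Those
involving $C$ but not $gC$ add up to $n-(n+1)=-1$, and so do those involving $gC$
but not $C$. The remaining terms add up to $-\dim(C\cap gC)$. The total is less
than $\dim N+n$, which contradicts flatness.
\end{proof}

\end{document}
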